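\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}

\title{\bf Optimal Private Covariance Approximation and Sharp Eigenspace Bounds for Gaussian Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

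\begin{document}
\maketitle

\begin{abstract}
We study the release of a rank-$k$ approximation to a $d\times d$ covariance matrix $M$ under differential privacy. We determine, up to universal constants, the mean squared Frobenius error of the real Gaussian mechanism on \emph{every} input, with no assumption on the eigenvalues. Earlier bounds need a $k$'th eigenvalue gap of order $\sqrt d$ times the noise level, and even then can exceed the true Frobenius error by a factor of nearly $d$. We then prove lower bounds for all private mechanisms. Under concentrated differential privacy, the Gaussian mechanism is minimax optimal for every spectrum. Under $(\eps,\delta)$-differential privacy, we find the minimax error in terms of the $k$'th and $(k+1)$'th eigenvalues, including the dependence on $\eps$ and $\delta$. The main tool is a two-sided Davis--Kahan theorem for Gaussian noise that holds for an arbitrary spectrum.
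\end{abstract}

\tableofcontents

\section{Introduction}

Let $A\in\R^{m\times d}$ be a data matrix whose rows have norm at most $1$. Its covariance matrix $M=A^\top A$ is positive semi-definite (PSD), with eigenvalues $\sigma_1\ge\dots\ge\sigma_d\ge0$. Keeping the top $k$ terms of its spectral decomposition gives $M_k$, a closest rank-$k$ matrix to $M$ in Frobenius norm.

When the rows describe individuals, one wants to release $M_k$ privately. Two covariance matrices are \emph{neighbors} if they come from data matrices that differ in one row. Equivalently, $M=S+uu^\top$ and $M'=S+vv^\top$ for some PSD $S$ and $\|u\|_2,\|v\|_2\le1$; the number of rows is unrestricted. A randomized mechanism $\cA$ is $(\eps,\delta)$-differentially private (DP) if
\[
\PP(\cA(M)\in \mathcal S)\le e^\eps\,\PP(\cA(M')\in \mathcal S)+\delta
\]
for all neighbors $M,M'$ and all measurable $\mathcal S$. It is $\rho$-zero-concentrated DP ($\rho$-zCDP) \cite{BS16} if the R\'enyi divergence of every order $\alpha>1$ between $\cA(M)$ and $\cA(M')$ is at most $\alpha\rho$. The goal is to make $\|\cA(M)-M_k\|_F$ small.

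Dwork, Talwar, Thakurta and Zhang \cite{DTTZ14} analyzed the Gaussian mechanism. It adds symmetric noise of variance $T\approx\log(1/\delta)/\eps^2$ to the entries of $M$, and returns the rank-$k$ part $Y$ of the result. Mangoubi and Vishnoi \cite{MV22} studied it through Dyson Brownian motion. For a variant with complex noise they proved \cite{MV23,MV25}
\begin{equation}\label{eq:old}
\sqrt{\E\|Y-M_k\|_F^2}\le\tilde O\Big(\sqrt{Tkd}\;\frac{\sigma_k}{\sigma_k-\sigma_{k+1}}\Big),
\end{equation}
provided that $\sigma_k-\sigma_{k+1}\ge4\sqrt{Td}$ and $\sigma_1\le d^{50}$. Here $\tilde O$ hides powers of $(\log d)^{\log\log d}$. Tran, Vishnoi and Vu \cite{TVV25} proved a spectral-norm bound that gives the same rate with high probability, for real noise, without the hidden factors and without the condition on $\sigma_1$. They also proved a refinement for matrices with few eigenvalues above $\sigma_k/2$. Both of their results still need a gap of order $\sqrt{Td}$.

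This leaves two questions. First, what is the error on a given $M$? It is shown in \cite{MV25} that \eqref{eq:old} is tight on some inputs, and its tightness on the others is left open. Second, can a different mechanism do better? The lower bounds we know of concern other quantities: the captured variance \cite{DTTZ14,Tsf24}, a spiked statistical model \cite{CXZ24}, or the whole matrix under pure DP \cite{DNM26}.

\medskip\noindent\textbf{Our contributions.}
We answer the first question completely. On every input, the mean squared error of the real Gaussian mechanism is of order $Tkd+\sigma_{k+1}^2\cR$, for an explicit function $\cR$ of the spectrum (Theorem \ref{thm:main}). The quantity $\cR$ is the order of the mean squared change in the top-$k$ eigenprojection (Theorem \ref{thm:dk}).

For the second question, we show that this rate is minimax optimal for every spectrum under zCDP (Theorem \ref{thm:lower}). Under $(\eps,\delta)$-DP it is always optimal up to a factor $\log(1/\delta)$, and this factor is lost on some spectra (Proposition \ref{prop:beat}). In terms of the parameters that appear in \eqref{eq:old}, we find the $(\eps,\delta)$ minimax rate up to a constant (Corollary \ref{cor:minimax}).

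\section{Main results}

Throughout, $1\le k<d$. The letters $c,C$ denote positive universal constants, which we have not optimized, and $f\asymp g$ means $cg\le f\le Cg$. A symmetric matrix $X$ has eigenvalues $\lambda_1(X)\ge\dots\ge\lambda_d(X)$. We write $P_k(X)$ for the projection onto its top $k$ eigenvectors, with ties broken arbitrarily, and $X_k:=XP_k(X)$. A GOE matrix is $G=(W+W^\top)/\sqrt2$, where $W$ has i.i.d.\ $N(0,1)$ entries.

For $\sigma_1\ge\dots\ge\sigma_d$ and $T>0$, define
\begin{equation}\label{eq:R}
\cR_k(\sigma,T):=\min_{\substack{0\le r\le k\\0\le q\le d-k}}\Bigg\{r+q+\sum_{i\le k-r}\ \sum_{j>k+q}\frac{T}{(\sigma_i-\sigma_j)^2}\Bigg\},
\end{equation}
where $T/0=\infty$. Thus one may discard eigenvalues next to the cut, at a cost of $1$ each, and then pays the first-order perturbation cost for each remaining pair. We have
\begin{equation}\label{eq:Rbound}
\cR_k(\sigma,T)\le\min\Big\{k,\ d-k,\ \frac{Tk(d-k)}{(\sigma_k-\sigma_{k+1})^2}\Big\}.
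\end{equation}
Equality holds if $\sigma_1=\sigma_k>\sigma_{k+1}=\sigma_d$, because the objective is then affine in each of $r$ and $q$. Also, $\cR_k(\sigma,T)\le\cR_k(\sigma,tT)\le t\,\cR_k(\sigma,T)$ for $t\ge1$.

\subsection{Private covariance approximation}

\begin{algorithm}[h]
\caption{Gaussian mechanism \cite{DTTZ14}}\label{alg}
\KwIn{A PSD matrix $M\in\R^{d\times d}$, a rank $k$, and a variance $T>0$.}
Sample a GOE matrix $G$ and set $X:=M+\sqrt T\,G$\;
Output $Y:=X_k$\;
\end{algorithm}

\begin{theorem}[Error of the Gaussian mechanism on every input]\label{thm:main}
For $\eps,\delta\in(0,1)$, Algorithm \ref{alg} is $(\eps,\delta)$-DP when $T=2\log(1.25/\delta)/\eps^2$. It is $\rho$-zCDP when $T=1/(2\rho)$. For every $T>0$ and every PSD matrix $M$ with spectrum $\sigma$,
\[
\E\|Y-M_k\|_F^2\asymp Tkd+\sigma_{k+1}^2\,\cR_k(\sigma,T).
\]
Moreover, for every $p\ge1$, with probability at least $1-4e^{-p}$,
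\[
\|Y-M_k\|_F^2\le C\big(Tk(d+p)+p\,\sigma_{k+1}^2\,\cR_k(\sigma,T)\big).
\]
\end{theorem}

The proof is in Section \ref{sec:main}. By \eqref{eq:Rbound}, the rate is at most $Tkd\,\sigma_k^2/(\sigma_k-\sigma_{k+1})^2$. So \eqref{eq:old} holds with no hidden factors and no hypotheses. The rate can also be much smaller, as two examples show.

\emph{Evenly spaced eigenvalues.} Let $\sigma_i=(d-i)\Delta$ with $\Delta\ge\sqrt T$, and let $k=d/2$. Then $\cR_k\asymp T\Delta^{-2}\log d$, and the squared error is of order $Td^2\log d$. The results of \cite{MV23,MV25,TVV25} apply only when $\Delta\ge C\sqrt{Td}$, and then give $Td^4$.

\emph{Few large eigenvalues.} Suppose that $r$ eigenvalues exceed $\sigma_k/2$, and let $\Delta=\sigma_k-\sigma_{k+1}$. Then the squared error is $O(Tk(d+r\sigma_k^2/\Delta^2))$. The refined bound of \cite[Theorem 2.2]{TVV25} gives this with $r^4$ in place of $r$, up to logarithms and under the gap condition.

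\subsection{Eigenspaces under Gaussian perturbations}

\begin{theorem}[Two-sided Davis--Kahan theorem for Gaussian noise]\label{thm:dk}
Let $M$ be any real symmetric matrix, with spectrum $\sigma$, and let $X=M+\sqrt T\,G$. Then
\[
\E\|P_k(X)-P_k(M)\|_F^2\asymp\cR_k(\sigma,T).
\]
Moreover, for every $p\ge1$, with probability at least $1-3e^{-p}$,
\[
\|P_k(X)-P_k(M)\|_F^2\le Cp\,\cR_k(\sigma,T).
\]
\end{theorem}

The upper bound, proved in Section \ref{sec:dk}, is the new part. The lower bound follows from work of Wahl \cite{Wahl}, and also from Section \ref{sec:lower}. Wahl bounds the Bayes risk of every estimator in this model from below by a linear program over doubly substochastic matrices. By the max-flow min-cut theorem, that program has value $\cR_k(\sigma,2T)$. Theorem \ref{thm:dk} therefore shows that his bound is sharp for every spectrum.

Earlier improvements of the Davis--Kahan theorem \cite{DK70} assume low rank \cite{OVW18}, a relative gap condition \cite{JW18}, or a gap exceeding the norm of the noise \cite{TV25}. Under the last assumption, bounds by the double sum with $r=q=0$ come from the method of \cite{MV22,MV25}.

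\subsection{Lower bounds for private mechanisms}

Let $\sigma$ be a nonnegative spectrum with $\sigma_k>\sigma_{k+1}$. Consider the matrices that are at least as well separated as $\sigma$:
\[
\cM_k(\sigma):=\{M\succeq0:\ \lambda_i(M)\ge\sigma_i\text{ for }i\le k,\ \ \lambda_j(M)\le\sigma_j\text{ for }j>k\}.
\]
The upper bounds in Theorems \ref{thm:main} and \ref{thm:dk}, evaluated at $\sigma$, hold on all of $\cM_k(\sigma)$. As in \cite{MV23}, a mechanism takes $M$ as its input. Its output need not have rank $k$.

\begin{theorem}[Lower bound for every spectrum]\label{thm:lower}
Assume one of the following.
\begin{enumerate}
\item[(a)] $\cA$ is $\rho$-zCDP with $\rho\le1$, and $T=1/\rho$.
\item[(b)] $\cA$ is $(\eps,\delta)$-DP with $0<\eps<1$ and $0\le\delta\le e^{-11}\eps^2$, and $T=\ell/\eps^2$. Here $\ell$ is an integer with $1\le\ell\le\log(1/\delta)$ such that $\sigma_k$ or $\sigma_{k+1}$ has multiplicity at least $\ell$ in $\sigma$.
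\end{enumerate}
Then
\begin{align*}
\sup_{M\in\cM_k(\sigma)}\E\|\cA(M)-M_k\|_F^2&\ge c\big(Tkd+\sigma_{k+1}^2\,\cR_k(\sigma,T)\big),\\
\sup_{M\in\cM_k(\sigma)}\E\|\cA(M)-P_k(M)\|_F^2&\ge c\,\cR_k(\sigma,T).
\end{align*}
\end{theorem}

The proof is in Section \ref{sec:lower}. Under zCDP, the Gaussian mechanism is thus optimal for every spectrum, both for rank-$k$ approximation and for subspace recovery. Under $(\eps,\delta)$-DP the choice $\ell=1$ is always allowed, so it is optimal up to a factor $O(\log(1/\delta))$. Large $\ell$ removes this factor when only $\sigma_k$ and $\sigma_{k+1}$ are prescribed.

\begin{corollary}[Minimax rate]\label{cor:minimax}
Let $a>b\ge0$, $0<\eps<1$ and $0\le\delta\le e^{-11}\eps^2$. Put $T=\min\{d,\log(1/\delta)\}/\eps^2$. Then
\[
\inf_{\cA}\ \sup_{M}\ \E\|\cA(M)-M_k\|_F^2\asymp Tkd+b^2\min\{k,d-k\}\,\min\Big\{1,\frac{Td}{(a-b)^2}\Big\}.
\]
The infimum is over $(\eps,\delta)$-DP mechanisms. The supremum is over PSD matrices $M$ with $\lambda_k(M)\ge a$ and $\lambda_{k+1}(M)\le b$.
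\end{corollary}

Algorithm \ref{alg} attains this rate when $\log(1/\delta)\le d$. One might hope that it is then optimal for every spectrum, as it is under zCDP. This is false.

\begin{proposition}[The multiplicity condition cannot be dropped]\label{prop:beat}
Let $d\ge2$, $k=1$, $\eps,\delta\in(0,1)$ and $T=2\log(1.25/\delta)/\eps^2$. Let $\sigma=(b+\sqrt{Td},\,b,\,0,\dots,0)$. There is an $(\eps,\delta)$-DP mechanism whose mean squared error on $\cM_1(\sigma)$ is at most $C\big(Td+b^2/(\eps^2Td)\big)$.
\end{proposition}

On this spectrum Algorithm \ref{alg} has mean squared error at least $cb^2/d$, by Theorem \ref{thm:main}. For large $b$ it therefore loses a factor of order $\log(1/\delta)$.

Finally, a mechanism could be given the rows of $A$ and not only $M$. This is known to help when the data lie very close to a $k$-dimensional subspace \cite{SS21,Tsf24}. It does not help once $b$ reaches the norm of the noise.

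\begin{theorem}[Mechanisms that see the rows]\label{thm:rows}
In Corollary \ref{cor:minimax}, assume also that $d\ge C$, $\delta\le(\eps/d)^2$ and $b\ge C\sqrt{Td}$. Then the same rate holds when the infimum is over $(\eps,\delta)$-DP mechanisms whose input is the data matrix $A$.
\end{theorem}

Corollary \ref{cor:minimax} is proved in Section \ref{sec:cor}. The last two results are proved in Appendices \ref{app:beat} and \ref{app:rows}.

\section{Preliminaries}

We give symmetric matrices the Frobenius inner product. We write $\|\cdot\|_2$ and $\|\cdot\|_*$ for the spectral and nuclear norms, and $X_+$ for the positive part of $X$.

\subsection{Matrix Brownian motion}

In any orthonormal basis of the symmetric matrices, $G$ has i.i.d.\ $N(0,2)$ coordinates. Let $B(t)$ be the Brownian motion for which $B(1)$ has the law of $G$. Its generator is the Laplacian $\cL$. For a smooth function $f$ of the eigenvalues, at a matrix with simple spectrum, we have \cite{Dyson}
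\begin{equation}\label{eq:dyson}
\cL f=\sum_a\partial_a^2f+\sum_{a<b}\frac{\partial_af-\partial_bf}{\lambda_a-\lambda_b},\qquad\|\nabla f\|_F^2=\sum_a(\partial_af)^2 .
\end{equation}
The bound $\PP(\|W\|_2>2\sqrt d+t)\le e^{-t^2/2}$ of \cite[Theorem II.13]{DS01} gives
\begin{equation}\label{eq:norm}
\PP(\|G\|_2^2>16d+8p)\le e^{-p},\qquad\E\|G\|_2^2\le24d .
\end{equation}

\subsection{Group privacy}

Suppose that $M$ and $M'$ are joined by a chain of $n$ neighbors. Then an $(\eps,\delta)$-DP mechanism satisfies
\[
\PP(\cA(M')\in \mathcal S)\le e^{n\eps}\big(\PP(\cA(M)\in \mathcal S)+n\delta\big).
\]
For a $\rho$-zCDP mechanism, the R\'enyi divergence of order $2$ between the two outputs is at most $2n^2\rho$ \cite{BS16}.

\subsection{Matrix inequalities}

We use Weyl's inequality, Cauchy interlacing and the Hoffman--Wielandt inequality \cite{Bhatia}. We also use that $\|\phi(X)-\phi(X')\|_F\le L\|X-X'\|_F$ for symmetric $X,X'$ and $L$-Lipschitz $\phi:\R\to\R$.

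\begin{lemma}[Reduction to projections]\label{lem:det}
Let $M,E$ be symmetric, and let $\sigma$ be the spectrum of $M$. Put $X=M+E$, $P=P_k(M)$, $\hat P=P_k(X)$ and $n=\min\{k,d-k\}$. Then
\begin{align}
\|X_k-M_k-\sigma_{k+1}(\hat P-P)\|_F&\le4\sqrt k\,\|E\|_2,\label{eq:red}\\
\|\hat P-P\|_F&\le\sqrt{2n}\,\min\Big\{1,\frac{2\|E\|_2}{\sigma_k-\sigma_{k+1}}\Big\}.\label{eq:DK}
\end{align}
\end{lemma}

\begin{proof}
Let $z=\lambda_{k+1}(X)$, $S=X-zI$ and $S'=M-\sigma_{k+1}I$. By Weyl's inequality, $|z-\sigma_{k+1}|\le\|E\|_2$, so $\|S-S'\|_2\le2\|E\|_2$. The matrix in \eqref{eq:red} equals $S_+-S'_++(z-\sigma_{k+1})\hat P$. The map $S\mapsto S_+$ is the projection onto a convex cone, and $S_+-S'_+$ has rank at most $2k$. Hence
\[
\|S_+-S'_+\|_F^2\le\langle S_+-S'_+,S-S'\rangle\le\sqrt{2k}\,\|S_+-S'_+\|_F\cdot2\|E\|_2 .
\]
This gives \eqref{eq:red}. Inequality \eqref{eq:DK} is standard \cite{DK70,VL13}. The matrix $\hat P-P$ has rank at most $2n$ and spectral norm at most $1$, and
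\[
\tfrac12(\sigma_k-\sigma_{k+1})\|\hat P-P\|_F^2\le\langle M,P-\hat P\rangle\le\langle E,\hat P-P\rangle\le\sqrt{2n}\,\|E\|_2\|\hat P-P\|_F.\qedhere
\]
\end{proof}

\section{Overview of the proofs}

\subsection{Bounding the utility without a gap}

By \eqref{eq:red}, it suffices to understand the projection. Take $T=1$. Following \cite{MV22,MV23}, we track $P_k(M+B(t))$ over time. Its squared distance from the starting point grows at a rate controlled by
\[
\Psi=\sum_{a\le k<b}(\lambda_a-\lambda_b)^{-2}.
\]
If the gap is below $\sqrt d$, Weyl's inequality does not control $\Psi$. Each eigenvalue can move by far more than the gap.

We apply It\^o's formula to $\Psi$ itself. The large drifts of the individual eigenvalues cancel, leaving $\cL\Psi\le8\Phi\Psi$, where $\Phi$ is the minimum of $\sum_a(\lambda_a-z)^{-2}$ over points $z$ in the gap. Smallness of such a sum is Biane's criterion for a gap to survive free convolution with a semicircle law \cite{Biane}. Because $z$ is a minimizer, the same drifts also drop out of $\cL\Phi$, and $\cL\Phi\le4\Phi^2$. So if $\Phi$ starts small, both potentials keep their order of magnitude. No lower bounds on individual gaps are needed.

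For a general spectrum, we delete $O(\cR_k)$ rows and columns around the cut, which makes $\Phi$ small. Restoring them adds $O(\cR_k)$ to the squared error, because their entries are independent of the rest of the matrix.

\subsection{Proving the lower bounds}

As in \cite{Wahl}, we may assume that the mechanism commutes with rotations. Rotating the $i$'th eigenvector toward the $j$'th by an angle $\sqrt T/(\sigma_i-\sigma_j)$ changes $M$ by about $\sqrt T$ rows. Privacy then makes the law of the output nearly invariant under this rotation. This forces an error in one of the entries $(i,i)$, $(j,j)$ or $(i,j)$, and these three options produce the three terms of \eqref{eq:R}. To gain the factor $\ell$, we rotate toward a random direction in a block of $\ell$ eigenvectors. This is a local version of the packing argument of \cite{HT10}.

\section{Private rank-$k$ approximation: Proof of Theorem \ref{thm:main}}\label{sec:main}

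We assume Theorem \ref{thm:dk} in this section.

\paragraph{Privacy.}
Neighbors satisfy $\|M-M'\|_F\le\sqrt2$, and the noise has variance $2T$ in each orthonormal coordinate. Both claims are then the standard guarantees for Gaussian noise; see \cite[Theorem A.1]{DR14} and \cite{BS16}.

\paragraph{Upper bounds.}
Write $P=P_k(M)$ and $\hat P=P_k(X)$. By \eqref{eq:red},
\[
\|Y-M_k\|_F^2\le32Tk\|G\|_2^2+2\sigma_{k+1}^2\|\hat P-P\|_F^2 .
\]
Now apply \eqref{eq:norm} and Theorem \ref{thm:dk}.

\paragraph{Lower bound.}
By scaling, take $T=1$. Let $e:=\E\|Y-M_k\|_F^2$. By \eqref{eq:red}, \eqref{eq:norm} and Theorem \ref{thm:dk}, we have $c\,\sigma_{k+1}^2\cR_k\le2e+Ckd$. So it is enough to show that $e\ge ckd$. Let $h=\lceil k/400\rceil$.

\emph{Case 1: $\sigma_h\ge\sqrt d/4$.} Let $P_h\preceq P$ project onto the top $h$ eigenvectors of $M$. Since $(I-\hat P)Y=0$,
\[
\sigma_h\|(I-\hat P)P_h\|_F\le\|(I-\hat P)M_k\|_F\le\|Y-M_k\|_F .
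\]
We also have $X-Y=(X-Y)(I-\hat P)$ and $\|X-Y\|_2\le\sigma_h+\|G\|_2$. The identity $GP_h=(X-Y)P_h+(Y-M_k)P_h$ therefore gives
\[
\|GP_h\|_F\le\big(2+4\|G\|_2/\sqrt d\big)\|Y-M_k\|_F .
\]
The left side is the norm of a centered Gaussian vector, with second moment $h(d+1)$. So its mean is at least $c\sqrt{hd}$. Cauchy--Schwarz and \eqref{eq:norm} give $e\ge ckd$.

\emph{Case 2: $\sigma_h<\sqrt d/4$.} For $a\le k$ we have $\lambda_a(Y)\ge\lambda_a(X)\ge\lambda_a(G)$, because $M\succeq0$. The Hoffman--Wielandt inequality gives
\[
\|Y-M_k\|_F\ge\Big(\sum_{a=h}^k\lambda_a(G)_+^2\Big)^{1/2}-\frac{\sqrt{kd}}4 .
\]
The sum has mean at least $\frac kd\,\E\|G_+\|_F^2-(h-1)\,\E\|G\|_2^2\ge\frac{kd}2-\frac{24kd}{400}=0.44\,kd$. Hence $\sqrt e\ge0.4\sqrt{kd}$. \qed

\section{Gaussian perturbations: Proof of Theorem \ref{thm:dk}}\label{sec:dk}

Here we prove the tail bound. Integrating it over $p$ gives the upper bound on the mean. The lower bound is derived in Section \ref{sec:lowerproof}. By scaling and rotation invariance, assume that $T=1$, $M=\diag(\sigma)$ and $P:=P_k(M)=\diag(I_k,0)$.

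\subsection{Three potentials}

Let $\Omega=\{X:\lambda_k(X)>\lambda_{k+1}(X)\}$ and $Q=I-P$. For $X\in\Omega$ with eigenvalues $\lambda_a$, define
\[
\Phi(X):=\min_{\lambda_{k+1}<z<\lambda_k}\tr(X-zI)^{-2},\qquad
\Psi(X):=\sum_{a\le k<b}\frac1{(\lambda_a-\lambda_b)^2},\qquad
N(X):=\tr\big(QP_k(X)\big).
\]
Note that $\|P_k(X)-P\|_F^2=2N(X)$. All three functions are smooth on the open set $\Omega$. For $\Psi$ and $N$, this follows by writing them as contour integrals of the resolvent. For $\Phi$, the objective has positive second derivative in $z$ and blows up at both endpoints. So the minimizer $z(X)$ is unique, and it is smooth by the implicit function theorem.

\begin{lemma}[Drift and diffusion of the potentials]\label{lem:pot}
On $\Omega$,
\begin{align*}
\cL\Phi&\le4\Phi^2,&\cL\Psi&\le8\Phi\Psi,&\cL N&\le\Psi,\\
\|\nabla\Phi\|_F^2&\le4\Phi^3,&\|\nabla\Psi\|_F^2&\le8\Phi\Psi^2,&\|\nabla N\|_F^2&\le2\Psi N.
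\end{align*}
\end{lemma}

\begin{proof}
By continuity we may assume that $X$ has simple spectrum. Given distinct reals $x_a\neq z$, put $g_a=1/(x_a-z)$ and $s_r=\sum_ag_a^r$. Since $g_a-g_b=-(x_a-x_b)g_ag_b$,
\begin{equation}\label{eq:id}
-2\sum_{a<b}\frac{g_a^3-g_b^3}{x_a-x_b}=\sum_{a\ne b}g_ag_b(g_a^2+g_ag_b+g_b^2)=2s_1s_3+s_2^2-3s_4 .
\end{equation}

\emph{The potential $\Phi$.} Fix $z=z(X)$ and let $\varphi(X')=\tr(X'-zI)^{-2}$. Near $X$ we have $\Phi\le\varphi$, with equality at $X$. So at $X$ we have $\nabla\Phi=\nabla\varphi$ and $\cL\Phi\le\cL\varphi$. Take $x_a=\lambda_a$. Then $s_2=\Phi$, and $s_3=0$ because $z$ is a minimizer. By \eqref{eq:dyson} and \eqref{eq:id},
\[
\cL\varphi=6s_4+(2s_1s_3+s_2^2-3s_4)=3s_4+s_2^2\le4\Phi^2,\qquad\|\nabla\varphi\|_F^2=4s_6\le4\Phi^3 .
\]

\emph{The potential $\Psi$.} For $a\le k<b$, put $g_{ab}=1/(\lambda_a-\lambda_b)$ and
\[
s_r(a)=\sum_{b'>k}g_{ab'}^r,\qquad s_r(b)=\sum_{a'\le k}g_{a'b}^r .
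\]
Thus $s_r(j)$ is defined for every $j\in[d]$, and $\sum_js_2(j)=2\Psi$. Clearly $s_2(j)\le\Psi$. Also $s_2(j)\le\Phi$, since $\lambda_a-\lambda_b$ exceeds both $\lambda_a-z$ and $z-\lambda_b$.

We have $\partial_a\Psi=-2s_3(a)$ and $\partial_b\Psi=2s_3(b)$. The terms of \eqref{eq:dyson} fall into three groups.
\begin{itemize}
\item The second derivatives contribute $6\sum_js_4(j)$.
\item Pairs on the same side of the cut contribute $\sum_j\big(2s_1(j)s_3(j)+s_2(j)^2-3s_4(j)\big)$. This is \eqref{eq:id}, applied for each $j$ with $z=\lambda_j$ to the eigenvalues on the side opposite to $j$.
\item Pairs on opposite sides contribute $-2\sum_{a\le k<b}g_{ab}\big(s_3(a)+s_3(b)\big)=-2\sum_js_1(j)s_3(j)$.
\end{itemize}
The products $s_1s_3$ cancel. Therefore
\[
\cL\Psi=\sum_j\big(3s_4(j)+s_2(j)^2\big)\le4\sum_js_2(j)^2\le8\Phi\Psi,\qquad
\|\nabla\Psi\|_F^2\le4\sum_js_2(j)^3\le8\Phi\Psi^2 .
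\]

\emph{The potential $N$.} Let $u_a$ be the eigenvectors of $X$, and let $Q_{ab}=u_a^\top Qu_b$. Use the orthonormal basis formed by the matrices $u_au_a^\top$ and $H_{ab}=(u_au_b^\top+u_bu_a^\top)/\sqrt2$ for $a<b$. Only the directions $H_{ab}$ with $a\le k<b$ change $P_k$. Along $X+tH_{ab}$, the vector $u_a$ rotates toward $u_b$ by the angle $\theta$ with $\tan2\theta=\sqrt2\,t\,g_{ab}$. So $N$ changes by $Q_{ab}\sin2\theta+(Q_{bb}-Q_{aa})\sin^2\theta$. It follows that
\[
\cL N=\sum_{a\le k<b}(Q_{bb}-Q_{aa})g_{ab}^2\le\Psi,\qquad
\|\nabla N\|_F^2=2\sum_{a\le k<b}Q_{ab}^2g_{ab}^2\le2\Psi\sum_{a\le k}\|Qu_a\|_2^2=2\Psi N.\qedhere
\]
\end{proof}

\subsection{Matrices with small $\Phi$}

\begin{proposition}\label{prop:sep}
Let $p\ge1$, and suppose that $M\in\Omega$ and $\Phi(M)\le e^{-5}/p$. Then with probability at least $1-2e^{-p}$, the matrix $X=M+G$ lies in $\Omega$ and satisfies
\[
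\Phi(X)\le1/p,\qquad\|P_k(X)-P\|_F^2\le2e^{17}p\,\Psi(M).
\]
\end{proposition}

\begin{proof}
Let $X(t)=M+B(t)$, and let $\tau$ be the first time at which $\Phi(X(t))=1/p$. Since $\Phi\ge(\lambda_k-\lambda_{k+1})^{-2}$, the path stays in $\Omega$ up to time $\tau$. Put $V=N+p\Psi$. Where $\Phi\le1/p$, Lemma \ref{lem:pot} gives
\[
\cL V\le9\Psi\le9V/p,\qquad\|\nabla V\|_F^2\le4\Psi N+16p\Psi^2\le16V^2/p .
\]
We use the formula $\cL f^p=pf^{p-1}\cL f+p(p-1)f^{p-2}\|\nabla f\|_F^2$. On the same set it gives
\[
\cL V^p\le16p\,V^p,\qquad\cL\Phi^p\le4p^2\Phi^{p+1}\le4p\,\Phi^p .
\]
By It\^o's formula, $e^{-16pt}V(X(t))^p$ and $e^{-4pt}\Phi(X(t))^p$, stopped at $\tau$, are nonnegative local supermartingales, and hence supermartingales. Markov's inequality yields
\[
\PP(\tau\le1)\le\big(e^4p\,\Phi(M)\big)^p\le e^{-p},\qquad
\PP\big(V(X(1\wedge\tau))>e^{17}V(M)\big)\le e^{-p}.
\]
Since $V(M)=p\Psi(M)$ and $N\le V$, the proposition follows.
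\end{proof}

\subsection{Completing the proof}

Fix $p\ge1$, and write $\cR=\cR_k(\sigma,1)$ and $\hat P=P_k(X)$. Let $(r,q)$ attain the minimum in \eqref{eq:R}. Set
\[
m=\lfloor8e^5p\,\cR\rfloor,\qquad i_0=k-r-m,\qquad j_0=k+q+m+1,\qquad n=r+q+2m .
\]
Then $n\le Cp\,\cR$. If $i_0<1$ or $j_0>d$, then $\|\hat P-P\|_F^2\le2\min\{k,d-k\}\le2n$, and we are done. So assume otherwise.

\paragraph{Step 1: Deleting the rows near the cut.}
Let $M'$ and $X'$ be obtained from $M$ and $X$ by deleting the $n$ rows and columns with indices strictly between $i_0$ and $j_0$. For these matrices, $\Phi$ and $\Psi$ refer to the cut after the $i_0$'th eigenvalue. Clearly $\Psi(M')\le\cR$.

The double sum in \eqref{eq:R} includes the $m+1$ values $i=i_0,\dots,k-r$. Each of them contributes at least $\sum_{j\ge j_0}(\sigma_{i_0}-\sigma_j)^{-2}$. Arguing in the same way for the index $j$, we get
\[
\sum_{j\ge j_0}\frac1{(\sigma_{i_0}-\sigma_j)^2}\le\frac{\cR}{m+1},\qquad
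\sum_{i\le i_0}\frac1{(\sigma_i-\sigma_{j_0})^2}\le\frac{\cR}{m+1}.
\]
Using the point $(\sigma_{i_0}+\sigma_{j_0})/2$ gives $\Phi(M')\le8\cR/(m+1)\le e^{-5}/p$. Let $P'=P_{i_0}(M')$ and $\hat P'=P_{i_0}(X')$, padded with zeros to size $d\times d$. By Proposition \ref{prop:sep}, with probability at least $1-2e^{-p}$,
\begin{equation}\label{eq:minor}
\Phi(X')\le1/p,\qquad\|\hat P'-P'\|_F^2\le2e^{17}p\,\cR .
\end{equation}
Condition on an $X'$ for which this holds, and let $z=z(X')$.

\paragraph{Step 2: Restoring the deleted rows.}
Let $\Pi$ be the spectral projection of $X$ for $(z,\infty)$. By interlacing, $i_0\le\rank\Pi\le i_0+n$. The number $k$ lies in the same range, and the projections $\Pi$ and $\hat P$ are nested. Hence $\|\hat P-\Pi\|_F^2\le n$. Also $\|P'-P\|_F^2\le n$, and
\[
\|\Pi-\hat P'\|_F^2=\rank\Pi-i_0+2\|(I-\Pi)\hat P'\|_F^2\le n+2\|(I-\Pi)\hat P'\|_F^2 .
\]
Let $W$ be the $n\times(d-n)$ block of $X$ in the deleted rows and the remaining columns. Its entries are i.i.d.\ $N(0,1)$ and independent of $X'$. Let $y$ be a unit eigenvector of $X'$ with eigenvalue $\nu>z$, padded with zeros. Then
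\[
(\nu-z)\|(I-\Pi)y\|_2\le\|(X-\nu I)y\|_2=\|Wy\|_2 .
\]
Summing the squares over these eigenvectors gives $\|(I-\Pi)\hat P'\|_F^2\le Z:=\|W(X'-zI)^{-1}\|_F^2$.

If $n=0$, then $Z=0$. Otherwise, $Z/\Phi(X')$ is a convex combination of $\chi^2_n$ variables. Jensen's inequality gives $\E\exp\big(Z/(4\Phi(X'))\big)\le2^{n/2}$. So with probability at least $1-e^{-p}$,
\[
Z\le(2n+4p)\,\Phi(X')\le6n .
\]
Apply the triangle inequality along $\hat P,\Pi,\hat P',P',P$, and use \eqref{eq:minor}. With probability at least $1-3e^{-p}$,
\[
\|\hat P-P\|_F\le\sqrt n+\sqrt{13n}+\sqrt{2e^{17}p\,\cR}+\sqrt n\le C\sqrt{p\,\cR}.\qquad\qed
\]

\section{Lower bounds: Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We may assume that all outputs are symmetric, since symmetrizing does not increase the error.

\subsection{Privacy implies stability}

\begin{definition}
A mechanism $\cA$ is \emph{$(\ell,T)$-stable} if
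\[
\PP(\cA(M')\in \mathcal S)\le e^{34+\ell/16}\,\PP(\cA(M)\in \mathcal S)+\tfrac14
\]
for all measurable $\mathcal S$ and all PSD $M,M'$ with $\rank(M-M')\le4$ and $\|M-M'\|_2\le\sqrt{\ell T}/64$.
\end{definition}

Stability is preserved by post-processing.

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item[(i)] A $\rho$-zCDP mechanism with $\rho\le1$ is $(1,1/\rho)$-stable.
\item[(ii)] An $(\eps,\delta)$-DP mechanism with $\eps<1$ and $\delta\le e^{-11}\eps^2$ is $(\ell,\ell/\eps^2)$-stable whenever $1\le\ell\le\log(1/\delta)$.
\item[(iii)] For every $T>0$, the mechanism $M\mapsto M+\sqrt T\,G$ is $(1,T)$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
Split each eigenvalue of $M'-M$ into pieces of size at most $1$. Starting from $M$, add the positive rank-one pieces and then the negative ones. Each intermediate matrix dominates $M$ or $M'$, so it is PSD. This gives a chain of $n\le4+\sqrt{\ell T}/16$ neighbors.

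In (ii), $n\eps\le4+\ell/16$. The additive term in group privacy is at most
\[
ne^{n\eps}\delta\le e^{2n\eps}\delta/\eps\le e^8\delta^{7/8}/\eps\le\tfrac14 .
\]
In (i), the R\'enyi divergence of order $2$ is at most $2n^2\rho\le34$. In (iii), it equals $\|M-M'\|_F^2/(2T)\le1$. In both cases Cauchy--Schwarz gives $\PP(\cA(M')\in \mathcal S)^2\le e^{34}\,\PP(\cA(M)\in \mathcal S)$. Now use $\sqrt x\le x+\frac14$.
\end{proof}

\subsection{Equivariant mechanisms}

Call $\cA$ \emph{equivariant} if $\cA(UMU^\top)$ has the law of $U\cA(M)U^\top$ for every orthogonal $U$.

\begin{proposition}\label{prop:equi}
Let $\cA$ be equivariant and $(\ell,T)$-stable, with $\ell$ a positive integer. Let $\Sigma=\diag(\sigma)\succeq0$ and $P=\diag(I_k,0)$. Suppose that $\sigma_{k+1}=\dots=\sigma_{k+\ell}$ with $\ell\le d-k$, or that $\sigma_{k-\ell+1}=\dots=\sigma_k$ with $\ell\le k$. Then
\[
\E\|\cA(\Sigma)-P\|_F^2\ge c\,\cR_k(\sigma,T).
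\]
\end{proposition}

\begin{proof}
We treat the first case. The second is the same after reversing the order of the coordinates and replacing $\cA$ and $P$ by $I-\cA$ and $I-P$. Put $Y=\cA(\Sigma)$, $Z=Y-P$ and $\eta=e^{-72}$. For $i\le k$ and $1\le t\le\lfloor(d-k)/\ell\rfloor$, define
\[
B_t=\{k+(t-1)\ell+1,\dots,k+t\ell\},\qquad\Delta_{it}=\sigma_i-\sigma_{k+t\ell},\qquad
\theta_{it}=\min\Big\{\frac\pi4,\frac{\sqrt{\ell T}}{128\,\Delta_{it}}\Big\}.
\]

\emph{Step 1: An error in one of three places.} Fix $i$ and $t$. Write $B=B_t$, $\alpha=\sin\theta_{it}$ and $\beta=\cos\theta_{it}\ge0.7$. We claim that the following three inequalities cannot all hold:
\begin{equation}\label{eq:three}
\E Z_{ii}^2\le\eta,\qquad\E\|Z_{BB}\|_F^2\le\eta\ell,\qquad\E\|Z_{iB}\|_2^2\le\eta\alpha^2 .
\end{equation}
Suppose that they do. Let $y$ be uniform in $\{\pm\ell^{-1/2}\}^B$ and independent of $Y$. Let $U$ be the plane rotation with $Ue_i=\beta e_i+\alpha y$ and $Uy=\beta y-\alpha e_i$. The matrix $U^\top\Sigma U-\Sigma$ has rank at most $4$. Its norm is at most $2\theta_{it}\Delta_{it}\le\sqrt{\ell T}/64$, because $U$ acts only on the coordinates $\{i\}\cup B$. By equivariance and stability, for each $y$ and each $\mathcal S$,
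\begin{equation}\label{eq:quasi}
\PP(U^\top YU\in \mathcal S)\le e^{34+\ell/16}\,\PP(Y\in \mathcal S)+\tfrac14 .
\end{equation}
We apply this to $\mathcal S_y=\{H:\|H_{iB}+\alpha\beta y\|_2\le\alpha/10\}$ and average over $y$.

For a unit vector $w\in\R^B$ we have $Uw=w'-\alpha\langle w,y\rangle e_i$, where $w'\in\R^B$ and $\|w'\|_2\le1$. Expanding $\langle Ue_i,PUw\rangle$ and $\langle Ue_i,ZUw\rangle$ gives
\[
(U^\top PU)_{iB}=-\alpha\beta y,\qquad
\|(U^\top ZU)_{iB}\|_2\le2\|Z_{iB}\|_2+\alpha|Z_{ii}|+\alpha\|Z_{BB}\,y\|_2 .
\]
The mean of $\|Z_{BB}\,y\|_2^2$ over $y$ is $\|Z_{BB}\|_F^2/\ell$. So \eqref{eq:three} gives $\E\|(U^\top ZU)_{iB}\|_2^2\le16\eta\alpha^2$. By Markov's inequality, $\PP(U^\top YU\in \mathcal S_y)\ge\frac12$.

On the other hand, $Y\in \mathcal S_y$ implies that $\|Z_{iB}\|_2\ge0.6\,\alpha$ and $\langle y,-Z_{iB}\rangle\ge\frac12\|Z_{iB}\|_2$. By Markov's and Hoeffding's inequalities,
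\[
\PP(Y\in \mathcal S_y)\le\min\{3\eta,e^{-\ell/8}\}\le\sqrt{3\eta}\,e^{-\ell/16}.
\]
Now \eqref{eq:quasi} gives $\frac12\le e^{34}\sqrt{3\eta}+\frac14<\frac12$. This contradiction proves the claim.

\emph{Step 2: Adding up the errors.} Let $\mathcal I$ be the set of $i$ for which the first inequality in \eqref{eq:three} fails. Let $\mathcal J$ be the set of $t$ for which the second fails. The entries involved in the different terms are disjoint, so
\[
\E\|Z\|_F^2\ge c\Big(|\mathcal I|+\ell|\mathcal J|+\sum_{i\notin\mathcal I}\sum_{t\notin\mathcal J}\min\{1,\ell T/\Delta_{it}^2\}\Big).
\]
If some term of the sum equals $1$, move its index $i$ into $\mathcal I$. This does not increase the right side, so after finitely many moves we may drop the minimum. Next, $\Delta_{it}$ is nonincreasing in $i$ and nondecreasing in $t$. Thus, with $r=|\mathcal I|$ and $u=|\mathcal J|$,
\[
\E\|Z\|_F^2\ge c\Big(r+\ell u+\sum_{i\le k-r}\sum_{t>u}\frac{\ell T}{\Delta_{it}^2}\Big).
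\]
The $(i,t)$ term is at least the sum of $T/(\sigma_i-\sigma_j)^2$ over all $j\le d$ with $k+t\ell\le j<k+(t+1)\ell$. If $u\ge1$, take $q=\min\{d-k,2u\ell\}$ in \eqref{eq:R}. If $u=0$, take $q=0$; the indices $k<j<k+\ell$ are then also covered by the term $t=1$, since $\sigma_j=\sigma_{k+\ell}$. In both cases the bracket is at least $\frac12\cR_k(\sigma,T)$.
\end{proof}

\subsection{Completing the proof}\label{sec:lowerproof}

\paragraph{The lower bound in Theorem \ref{thm:dk}.}
Adding a multiple of $I$ makes $M$ PSD. The mechanism $M\mapsto P_k(M+\sqrt T\,G)$ is equivariant, and it is $(1,T)$-stable by Lemma \ref{lem:stable}. Apply Proposition \ref{prop:equi} with $\ell=1$.

\paragraph{Subspace recovery.}
In case (a) of Theorem \ref{thm:lower}, put $\ell=1$. In both cases $\cA$ is $(\ell,T)$-stable. Let $U$ be a Haar-distributed orthogonal matrix. The mechanism $M\mapsto U^\top\cA(UMU^\top)U$ is equivariant and $(\ell,T)$-stable. Its error at $\Sigma$ is the average error of $\cA$ over the matrices with spectrum $\sigma$. Proposition \ref{prop:equi} therefore gives
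\begin{equation}\label{eq:orbit}
\sup_{M\text{ with spectrum }\sigma}\E\|\cA(M)-P_k(M)\|_F^2\ge c\,\cR_k(\sigma,T).
\end{equation}
This is the second claim of the theorem.

\paragraph{Rank-$k$ approximation.}
The function $\phi(x)=\min\{1,x_+/\sigma_k\}$ is $1/\sigma_k$-Lipschitz, and $\phi(M_k)=P_k(M)$ when $M$ has spectrum $\sigma$. Apply \eqref{eq:orbit} to $\phi(\cA(\cdot))$. This shows that the worst-case value of $\E\|\cA(M)-M_k\|_F^2$ is at least $c\,\sigma_k^2\cR_k(\sigma,T)\ge c\,\sigma_{k+1}^2\cR_k(\sigma,T)$.

It remains to obtain the term $Tkd$. Let $\Lambda\ge\sigma_1$ be large, and define $h$ and $\sigma'$ as follows.
\begin{itemize}
\item If $k\le d/2$, let $h=k$. Let $\sigma'$ consist of $k$ copies of $\Lambda$, followed by zeros.
\item If $k>d/2$, let $h=\lfloor k/2\rfloor$. Let $\sigma'$ consist of $h$ copies of $2\Lambda$ and $k-h$ copies of $\Lambda$, followed by zeros.
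\end{itemize}
Every matrix with spectrum $\sigma'$ lies in $\cM_k(\sigma)$ and has $M_k=M$. In both cases $h(d-h)\ge kd/6$. Since $\ell\le\max\{k,d-k\}$, the eigenvalue $\sigma'_{h+1}$ has multiplicity at least $\ell'=\lceil\ell/2\rceil$. By Lemma \ref{lem:stable}, $\cA$ is $(\ell',T')$-stable with $T'=T\ell'/\ell\ge T/2$.

Let $\phi$ be $1/\Lambda$-Lipschitz, equal to $0$ below $\sigma'_{h+1}$ and to $1$ above $\sigma'_h$. Then $\phi(M_k)=P_h(M)$. Apply \eqref{eq:orbit} to $\phi(\cA(\cdot))$, with $h,\sigma',T'$ in place of $k,\sigma,T$. The worst-case error is at least
\[
c\Lambda^2\cR_h(\sigma',T')\ge c\Lambda^2\min\Big\{1,\frac{T'h(d-h)}{4\Lambda^2}\Big\},
\]
which is at least $cTkd$ for large $\Lambda$. \qed

\subsection{Proof of Corollary \ref{cor:minimax}}\label{sec:cor}

The class in the corollary is $\cM_k(\sigma)$, where $\sigma$ consists of $k$ copies of $a$ and $d-k$ copies of $b$. For the lower bound, apply Theorem \ref{thm:lower}(b) with
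\[
\ell=\big\lfloor\min\{\max\{k,d-k\},\log(1/\delta)\}\big\rfloor\ge\tfrac14\min\{d,\log(1/\delta)\},
\]
and use the equality case of \eqref{eq:Rbound}.

For the upper bound, output $(M+E)_k$. By Lemma \ref{lem:det}, any symmetric noise $E$ with $\E\|E\|_2^2\le CTd$ gives the stated rate. If $\log(1/\delta)\le d$, use the noise of Algorithm \ref{alg}. Otherwise, use the noise in the following lemma. This mechanism and its norm bound are due to d'Orsi and Novikov \cite{DN25}. We include a short proof of the form that we need.

\begin{lemma}\label{lem:pure}
Let $E$ be a symmetric $d\times d$ matrix with density proportional to $\exp(-\eps\|E\|_*/2)$. Then $M\mapsto M+E$ is $(\eps,0)$-DP, and $\E\|E\|_2^2\le Cd^2/\eps^2$.
\end{lemma}

\begin{proof}
Privacy holds because neighbors satisfy $\|M-M'\|_*\le2$. For the norm bound, rescale so that $\eps=2$. The unordered eigenvalues have density proportional to $\prod_{a<b}|x_a-x_b|\,e^{-\sum_a|x_a|}$. Given the others, $x_1$ has density proportional to $|f(x)|e^{-|x|}$, where $f$ is a monic polynomial with $d-1$ real roots.

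Let $y$ be uniform on $[-d,d]$. For all real $x$ and $t$,
\[
\log|x-t|-\E\log|y-t|\le\E\log\Big(1+\frac{|x|+d}{|y-t|}\Big)\le\E\log\frac{|x|+2d}{|y|}\le2+\frac{|x|}{2d}.
\]
The middle step holds because the expectation is largest at $t=0$. Summing over the roots and using Jensen's inequality gives $|f(x)|\le e^{2d+|x|/2}\,\E|f(y)|$. The normalizing constant is at least $2de^{-d}\,\E|f(y)|$. So the density of $x_1$ is at most $e^{3d-|x|/2}/(2d)$. A union bound gives $\PP(\|E\|_2>t)\le2e^{3d-t/2}$, which proves the lemma.
\end{proof}

\section{Conclusion and future work}

We have determined the error of the Gaussian mechanism on every input, its optimality for every spectrum under zCDP, and the $(\eps,\delta)$ minimax rate in terms of $\sigma_k$ and $\sigma_{k+1}$. Two problems remain open.

The first is the $(\eps,\delta)$ minimax rate when the whole spectrum is prescribed. Our bounds determine it only up to a factor $\log(1/\delta)$ in general. Proposition \ref{prop:beat} shows that closing this gap requires a different mechanism.

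The second concerns mechanisms that see the rows. For these we have a matching lower bound only in the setting of Theorem \ref{thm:rows}, and we do not know the rate when $\sigma_{k+1}$ is much smaller than $\sqrt{Td}$.

\appendix

\section{A two-stage mechanism: Proof of Proposition \ref{prop:beat}}\label{app:beat}

Let $E=2\sqrt T\,G$ and $\Pi=P_2(M+E)$. On the two-dimensional range of $\Pi$, form $X'=\Pi M\Pi+E'$, where $E'$ is the noise of Lemma \ref{lem:pure} in dimension $2$ with parameter $\eps/2$. Output $Y=\hat\lambda\hat v\hat v^\top$, where $(\hat\lambda,\hat v)$ is the top eigenpair of $X'$. The first stage is $(\eps/2,\delta)$-DP and the second is $(\eps/2,0)$-DP. So the mechanism is $(\eps,\delta)$-DP.

Let $M\in\cM_1(\sigma)$ have top eigenpair $(\lambda,v)$, and put $\Delta=\sqrt{Td}$. Then $\lambda\ge b+\Delta$. Since $\rank M\le2$, Weyl's inequality gives $\|(I-\Pi)(M+E)\|_2\le\|E\|_2$. Hence
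\[
\|(I-\Pi)M\|_2\le2\|E\|_2,\qquad\|(I-\Pi)v\|_2\le2\|E\|_2/\lambda,\qquad|\hat\lambda-\lambda|\le4\|E\|_2+\|E'\|_2 .
\]
The vector $(X'-\lambda I)\Pi v=E'\Pi v-\Pi M(I-\Pi)v$ has norm at most $\|E'\|_2+4\|E\|_2^2/\lambda$. The second eigenvalue of $X'$ is at most $b+\|E'\|_2$. If $\|E'\|_2\le(\lambda-b)/2$, it follows that
\[
\sin\angle(v,\hat v)\le\frac{2\|E\|_2}\lambda+\frac{2\|E'\|_2+8\|E\|_2^2/\lambda}{\lambda-b}.
\]
Otherwise the right side exceeds $1$, so this bound always holds. Therefore
\[
\|Y-M_1\|_F\le|\hat\lambda-\lambda|+\sqrt2\,\lambda\sin\angle(v,\hat v)\le C\Big(\|E\|_2+\frac{\|E\|_2^2}\Delta+\Big(1+\frac b\Delta\Big)\|E'\|_2\Big).
\]
Square, take expectations, and use \eqref{eq:norm} and $\E\|E'\|_2^2\le C/\eps^2$. \qed

\section{Mechanisms that see the rows: Proof of Theorem \ref{thm:rows}}\label{app:rows}

Only the lower bound needs proof. We combine the fingerprinting lemma of \cite{BSU17} with the row-replication idea of \cite{SU16}.

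\paragraph{Step 1: Random rows.}
Let $1\le n\le n'$ with $n+n'\le d$ and $n'\ge d/4$. Set
\[
\ell=\min\Big\{\frac{n'}{400},\frac{\log(1/\delta)}4\Big\},\qquad g=\lfloor\ell/\eps\rfloor,\qquad m=\Big\lfloor\frac{\sqrt{n'/\ell}}{20}\Big\rfloor .
\]
For $d\ge C$ these are all at least $1$, and $gm\asymp\sqrt{Td}$.

Draw $\mu\in[-1,1]^{n\times n'}$ uniformly. Given $\mu$, draw $X^1,\dots,X^m\in\{\pm1\}^{n\times n'}$ with independent entries and mean $\mu$. Let $\bar X$ be their average. Fix $0<\kappa\le gm/2$. The data consist of some fixed rows, together with $g$ copies of the row
\[
\sqrt{\kappa/(gm)}\;\big(e_i,\ X^l_i/\sqrt{n'}\big)
\]
for each $i\le n$ and $l\le m$. Here $X_i^l$ is the $i$'th row of $X^l$. These random rows have norm at most $1$.

Their covariance matrix $H$ has off-diagonal block $H_{12}=\kappa\bar X/\sqrt{n'}$, and $\|H\|_2\le\frac\kappa m\sum_l(1+\|X^l\|_2^2/n')$. Each $X^l$ is marginally a matrix of i.i.d.\ uniform signs, so $\E\|X^l\|_2^2\le Cn'$ \cite[Theorem 4.4.5]{Ver18}. Hence, for a universal constant $K\ge1$, the event $\mathcal G=\{\|H\|_2\le K\kappa\}$ has probability at least $0.999$.

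\paragraph{Step 2: The block $H_{12}$ cannot be estimated privately.}
We claim that every $(\eps,\delta)$-DP estimate $\hat H$ satisfies
\begin{equation}\label{eq:fp}
\E\big[\|\hat H-H_{12}\|_F^2\,\mathbf 1_{\mathcal G}\big]\ge n\kappa^2/200 .
\end{equation}
Suppose not. Let $F$ be $\sqrt{n'}\hat H/\kappa$ with its entries clipped to $[-1,1]$. Then $\E\|F-\bar X\|_F^2\le nn'/200+4nn'/1000\le nn'/100$. Since $\E\langle\mu,\bar X\rangle=\E\|\mu\|_F^2=nn'/3$, Cauchy--Schwarz gives $\E\langle\mu,F\rangle\ge nn'/4$.

Let $f(t)=\E[F_{ij}\mid\mu_{ij}=t]$. Differentiating the likelihood gives
\[
(1-t^2)f'(t)=\E\Big[F_{ij}\sum_l(X^l_{ij}-t)\ \Big|\ \mu_{ij}=t\Big].
\]
Integrate by parts over $t\in[-1,1]$ and sum over $i,j$. With $S_{il}=\langle F_i,X^l_i-\mu_i\rangle$, we obtain
\begin{equation}\label{eq:score}
\sum_{i,l}\E S_{il}=2\,\E\langle\mu,F\rangle\ge nn'/2 .
\end{equation}

Now compute $F$ from the data in which $X^l_i$ has been resampled. This changes $g$ rows, and makes $F$ independent of $X_i^l$ given $\mu$. Group privacy and Hoeffding's inequality give
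\[
\PP(S_{il}>t)\le e^{\ell}\big(e^{-t^2/(2n')}+g\delta\big).
\]
We have $ge^\ell\delta\le e^{2\ell}\delta/\eps\le\sqrt\delta/\eps\le1/d$ and $S_{il}\le2n'$. Integrating the tail gives
\[
\E S_{il}\le\sqrt{2n'\ell}+\sqrt{\pi n'/2}+2\le5\sqrt{n'\ell}.
\]
So the left side of \eqref{eq:score} is at most $5nm\sqrt{n'\ell}\le nn'/4$. This contradiction proves \eqref{eq:fp}.

\paragraph{Step 3: Reduction.}
Let $Y$ be the output of a private mechanism, and let $e$ be its worst-case mean squared error on the class. Take $n=\min\{k,d-k\}$ and $n'=d-n$. Let the two blocks of $H$ be the first $k$ and the last $d-k$ coordinates, in the appropriate order. Put
\[
\kappa=\min\Big\{\frac{gm}2,\frac{a-b}{600K^2}\Big\},\qquad D=\diag\big(aI_k,(b-K\kappa)I_{d-k}\big),\qquad\Delta=a-b+K\kappa\le2(a-b).
\]
The assumption on $b$ makes $D$ PSD, so we can choose fixed rows with covariance matrix $D$. On $\mathcal G$, the matrix $M=D+H$ belongs to the class, by Weyl's inequality.

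Let $P=P_k(D)$ and $P'=P_k(M)$. Index the blocks so that block $1$ is the first $k$ coordinates, transposing $H_{12}$ if necessary. The identity $MP'=P'M$ gives
\[
\Delta P'_{12}-H_{12}=\big((P'-P)H-H(P'-P)\big)_{12}.
\]
By \eqref{eq:DK}, on $\mathcal G$ this has Frobenius norm at most $6\sqrt nK^2\kappa^2/\Delta\le\sqrt n\,\kappa/100$.

Let $\phi(x)=\min\{1,x_+/a\}$. On $\mathcal G$ we have $\|\phi(Y)-P'\|_F\le\|Y-M_k\|_F/a$. Applying \eqref{eq:fp} to $\hat H=\Delta\,\phi(Y)_{12}$ gives
\[
e\ge c\,\frac{a^2n\kappa^2}{\Delta^2}\ge c\,a^2n\min\Big\{1,\frac{Td}{(a-b)^2}\Big\}.
\]
Since $a>b$, this gives the second term of the rate.

If $k\le d/2$, the same bound also gives $e\ge cTkd$, because increasing $a$ only shrinks the class. If $k>d/2$, place both blocks of $H$ inside the first $k$ coordinates, with $n=\lfloor k/2\rfloor$ and $n'=k-n$. Take $D=\diag(aI_k,0)$ and $\kappa=gm/2$. Then $M=D+H$ belongs to the class, and $M_k=M$. Applying \eqref{eq:fp} to the corresponding block of $Y$ gives $e\ge n\kappa^2/200\ge cTkd$. \qed

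\end{document}
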